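\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsthm,amsmath,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\tra}{{\rm t}}
\newcommand{\kk}{{\mathbbm k}}

\title[Pencils of size $n$ separate similarity orbits]{Linear pencils of size $n$ separate similarity orbits of $n\times n$ matrix tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen, Klep, Makam and Vol\v{c}i\v{c} showed that two $m$-tuples of $n\times n$ matrices are simultaneously similar if all linear matrix pencils of size $mn$ have equal ranks at them. This paper reduces the size to $n$, for every $m$ and over every field. For $m\ge2$ the new bound is optimal over $\mathbb Q$ and over finite fields, and within one of optimal over any field. Analogous bounds follow for orthogonal, symplectic and unitary similarity, and for the left-right action. The stable one-sided version of the Hadwin--Larson conjecture is disproved: an example built from a plane cubic shows that rank inequalities do not imply orbit closure inclusion, even after adding an arbitrary direct summand. Hence the hom order on modules does not imply virtual degeneration.
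\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The group $\GL_n$ acts by simultaneous conjugation on the space $\Mat_n^m$ of $m$-tuples of $n\times n$ matrices over a field $\kk$. Tuples in the same orbit are called {\bf similar}. Polynomial invariants cannot distinguish orbits whose closures meet, and ranks are a natural substitute. A {\bf linear matrix pencil of size $d$} is an expression $L=T_0+x_1T_1+\cdots+x_mT_m$ with $T_i\in\Mat_d$. Its value at $A\in\Mat_n^m$ is
$$L(A)=I\otimes T_0+A_1\otimes T_1+\cdots+A_m\otimes T_m,$$
and $\rk L(A)$ depends only on the orbit of $A$.

Amending a conjecture of Curto and Herrero \cite{CH}, Hadwin and Larson \cite{HL} proposed that ranks of matrices of noncommutative polynomials govern the inclusion of orbit closures. Derksen, Klep, Makam and Vol\v{c}i\v{c} proved the two-sided version: ranks of pencils of size $mn$ separate orbits, and so do ranks of pencils of size $n^3+n$ \cite[Theorem 1.1 and Corollary 3.5]{DKMV}. Their proof rests on work of Auslander \cite{Aus} and of Forbregd, Nornes and Smal{\o} \cite{FNS}; the latter gives the bound $n^3$ for matrices with entries in an artin algebra. The test matrices in \cite{DKMV}, as in the recent papers \cite{BF,DM}, encode the $mn$ relations of an $n$-dimensional module. Our main result removes the factor $m$.

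\begin{theorem}\label{t:main}
Let $\kk$ be any field. The following are equivalent for $A,B\in\Mat_n^m$:
\begin{enumerate}[\rm(i)]
\item $A$ and $B$ are similar;
\item $\rk L(A)=\rk L(B)$ for every linear matrix pencil $L$ of size $n$.
\end{enumerate}
\end{theorem}

Let $d_\kk(n,m)$ be the least $d$ such that ranks of pencils of size $d$ separate the orbits in $\Mat_n^m$. Thus $d_\kk(n,m)\le n$. The next theorem shows that this is sharp.

\begin{theorem}\label{t:sharp}
Let $n\ge2$.
\begin{enumerate}[\rm(a)]
\item If $\kk[t]$ contains two monic irreducible polynomials of degree $n$, then $d_\kk(n,m)=n$ for all $m\ge1$.
\item If $m\ge2$, then $d_\kk(2,m)=2$ for every field, and $d_\kk(3,m)=3$ if $\operatorname{char}\kk\neq2$.
\item If $m\ge2$, then $d_\kk(n,m)\ge n-1$ for every field.
\end{enumerate}
\end{theorem}

In particular, $d_\kk(n,m)=n$ for all $n,m\ge2$ when $\kk$ is a number field or a finite field. In the cases with $m\ge2$ not covered by (a) and (b), such as $\kk=\mathbb C$ and $n\ge4$, we do not decide between $n-1$ and $n$.

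We also settle the one-sided problem left in \cite{DKMV}. If $A$ lies in the orbit closure of $B$, then $\rk L(A)\le\rk L(B)$ for all $L$. The converse fails by an example of Carlson \cite{Rie}, \cite[Section 6]{DKMV}, but in that example the inclusion of orbit closures is restored by adding a zero summand to both tuples. This led to the question \cite[Section 6]{DKMV} of whether the rank inequalities always imply such a stable inclusion. With an arbitrary summand allowed, it is the question \cite[Section 5]{Sma} of whether the hom order on modules implies virtual degeneration. The answer is known to be positive for representation-finite algebras \cite{Rie,Zwa99}, tame quivers \cite{Bon}, and nilpotent $3\times3$ tuples \cite{DM}. In general both questions have a negative answer.

\begin{theorem}\label{t:stable}
Let $\kk$ be algebraically closed and $m\ge2$. Put $n=6$ if $m\ge3$, and $n=18$ if $m=2$. There exist $A,B\in\Mat_n^m$ such that
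\begin{enumerate}[\rm(a)]
\item $\rk L(A)\le\rk L(B)$ for all linear matrix pencils $L$ of all sizes;
\item there is no tuple $C$ for which $A\oplus C$ lies in the orbit closure of $B\oplus C$.
\end{enumerate}
If $\operatorname{char}\kk=0$, one can arrange that {\rm(b)} holds for $A^{\oplus k}$ and $B^{\oplus k}$ for every $k\ge1$.
\end{theorem}

Section \ref{sec2} contains the main tool, a statement about the row spaces that occur in a linear space of matrices. Applying it twice yields Theorem \ref{t:main} in Section \ref{sec3}, without any representation theory. Theorem \ref{t:sharp} is proved there as well. Section \ref{sec4} treats other group actions. Theorem \ref{t:stable} is proved in Section \ref{sec5}, where the obstruction to stable inclusion is a class in the Picard group of an elliptic curve.

\section{Preliminaries}\label{sec2}

The field $\kk$ is arbitrary unless specified. We write $\Mat_{p,q}$ for the $p\times q$ matrices over $\kk$, and $\row X$ for the row space of a matrix $X$. Let $U\subseteq\Mat_{p,N}$ be a linear subspace, and let $U^F$ be its span over an extension field $F$. For a subspace $R\subseteq F^N$ put
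$$U(R)=\{X\in U^F\colon \row X\subseteq R\}.$$
This space is defined by linear equations, so its formation commutes with field extensions.

\begin{proposition}\label{p:row}
Let $U,U'\subseteq\Mat_{p,N}$ be subspaces such that
\begin{equation}\label{e:hyp}
\dim U(R)=\dim U'(R)\quad\text{for all }R\subseteq\kk^N\text{ with }\dim R\le p.
\end{equation}
Then:
\begin{enumerate}[\rm(a)]
\item the row space of any element of $U$ is the row space of an element of $U'$;
\item $\dim U(R)=\dim U'(R)$ for all subspaces $R\subseteq\kk^N$.
\end{enumerate}
\end{proposition}

Over a finite field this follows by M\"obius inversion. Such counting is familiar from the theory of rank-metric codes \cite{GJLR,IKS}, and is in the spirit of Lov\'asz's counting of homomorphisms \cite{Lov}. Over an infinite field we replace cardinalities by transcendence degrees. Note that one cannot pass to the algebraic closure, since \eqref{e:hyp} concerns only subspaces defined over $\kk$.

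Suppose $\kk$ is infinite. A \emph{generic element} of a subspace $V\subseteq\Mat_{p,N}$ is $\sum_i t_iX_i$, where the $X_i$ form a basis of $V$ and the $t_i$ are algebraically independent over $\kk$. Its rank equals $\rho(V)$, the largest rank of a matrix in $V$.

\begin{lemma}\label{l:trdeg}
Let $\kk$ be infinite and let $V,V'\subseteq\Mat_{p,N}$ be subspaces. Let $X$ be a generic element of $V$, with entries in $F=\kk(t_1,\dots,t_{\dim V})$, and let $S=\row X\subseteq F^N$. Suppose that $\dim V(S)=\dim V'(S)$, and that $S$ is the row space of an element of $V'(S)$. Then $\dim V\le\dim V'$. If equality holds, then $\rho(V)=\rho(V')$.
\end{lemma}

\begin{proof}
Let $F_0\subseteq F$ be generated over $\kk$ by the entries of the reduced row echelon form of $X$. Let $\tau$ be its transcendence degree over $\kk$, and let $s=\dim V(S)$. Both $V(S)$ and $V'(S)$ are defined by linear equations over $F_0$, so they have bases with entries in $F_0$. The entries of $X$ generate $F$. Expanding $X$ in such a basis of $V(S)$ therefore shows that $F$ is generated by $F_0$ and $s$ further elements. Hence $\dim V\le\tau+s$.

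Let $Y_1,\dots,Y_s$ be a basis of $V'(S)$ with entries in $F_0$. Put $Y=\sum_j u_jY_j$, where the $u_j$ are algebraically independent over $F$. The rows of $Y$ lie in the span of $S$, and by assumption $Y$ specializes to a matrix of rank $\dim S$. So $Y$ and $X$ have the same reduced row echelon form. Consequently the field $K$ generated over $\kk$ by the entries of $Y$ contains $F_0$. It then also contains the $u_j$, and so has transcendence degree at least $\tau+s$. But $K$ is generated by the $\dim V'$ coordinates of $Y$ with respect to a basis of $V'$. Thus $\dim V\le\tau+s\le\dim V'$.

In case of equality these coordinates are algebraically independent. Then $Y$ is a generic element of $V'$, and $\rho(V')=\rk Y=\rk X=\rho(V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:row}]
First let $\kk$ be finite. Let $\nu(S)$ and $\nu'(S)$ be the numbers of matrices with row space exactly $S$ in $U$ and in $U'$, respectively. Then
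$$|\kk|^{\dim U(R)}=\sum_{S\subseteq R}\nu(S),\qquad |\kk|^{\dim U'(R)}=\sum_{S\subseteq R}\nu'(S).$$
By \eqref{e:hyp} and induction on $\dim S$, we have $\nu(S)=\nu'(S)$ whenever $\dim S\le p$. If $\dim S>p$, both numbers are zero. This gives (a) and (b).

Now let $\kk$ be infinite. We first observe that \eqref{e:hyp} persists over $F=\kk(t_1,\dots,t_e)$. Indeed, write $R\subseteq F^N$ as $\{y\colon yW=0\}$ for a matrix $W$ over $\kk[t_1,\dots,t_e]$. Then $U(R)$ and $U'(R)$ are the kernels of $X\mapsto XW$ on $U^F$ and $U'^F$. As $\kk$ is infinite, the $t_i$ can be specialized in $\kk$ without changing the rank of $W$ or the ranks of these two maps. So $\dim U(R)=\dim U'(R)$ if $\dim R\le p$.

(a) Let $R$ be the row space of an element of $U$. We use induction on $r=\dim R\le p$, simultaneously for all infinite fields and all pairs satisfying \eqref{e:hyp}. Put $V=U'(R)$ and $V'=U(R)$. Then $\dim V=\dim V'$ and $\rho(V')=r$, and we must show that $\rho(V)=r$.

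Suppose $\rho(V)<r$. Let $S\subseteq F^N$ be the row space of a generic element of $V$. Since $S$ lies in the span of $R$, we have $V(S)=U'(S)$ and $V'(S)=U(S)$. These spaces have equal dimensions by the observation above. As $\dim S<r$, the induction hypothesis for the pair $(U'^F,U^F)$ shows that $S$ is the row space of an element of $U(S)$. Lemma \ref{l:trdeg} now gives $\rho(V)=\rho(V')=r$, a contradiction.

(b) Given any $R$, put $V=U(R)$ and $V'=U'(R)$. Let $S\subseteq F^N$ be the row space of a generic element of $V$. Since $\dim S\le p$, the hypotheses of Lemma \ref{l:trdeg} hold by \eqref{e:hyp} and (a) over $F$. Thus $\dim U(R)\le\dim U'(R)$, and equality follows by symmetry.
\end{proof}

\section{Orbit equivalence under similarity}\label{sec3}

It is convenient to begin with rectangular tuples. For $A\in\Mat_{p,q}^m$ and $T\in\Mat_{r,s}^m$ write
$$A[T]=A_1\otimes T_1+\cdots+A_m\otimes T_m.$$
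This is the matrix of the linear map $X\mapsto\sum_iA_iXT_i^\tra$ on $\Mat_{q,s}$. Its transpose is the matrix of the map $Y\mapsto\sum_iA_i^\tra YT_i$ on $\Mat_{p,r}$. We identify a tuple $T\in\Mat_{r,q}^m$ with the block row $(T_1\ \cdots\ T_m)\in\Mat_{r,mq}$. For fixed $A$, the rank of $A[T]$ depends only on $\row T\subseteq\kk^{mq}$.

\begin{proposition}\label{p:core}
Let $A,B\in\Mat_{p,q}^m$ satisfy $\rk A[T]=\rk B[T]$ for all $T\in\Mat_{p,q}^m$. Then:
\begin{enumerate}[\rm(a)]
\item $\rk A[T]=\rk B[T]$ for all $r$ and all $T\in\Mat_{r,q}^m$;
\item there exist $P\in\GL_p$ and $Q\in\Mat_q$ such that $A_i=PB_iQ$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consider the space
$$U_A=\Big\{(Z_1\ \cdots\ Z_m)\in\Mat_{p,mq}\colon \sum_iA_i^\tra Z_i=0\Big\}.$$
Let $R\subseteq\kk^{mq}$ have dimension $r$, and let the rows of $T\in\Mat_{r,q}^m$ form a basis of $R$. Each matrix in $\Mat_{p,mq}$ with rows in $R$ equals $(YT_1\ \cdots\ YT_m)$ for a unique $Y\in\Mat_{p,r}$. It lies in $U_A$ exactly when $\sum_iA_i^\tra YT_i=0$. Hence
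\begin{equation}\label{e:U}
\dim U_A(R)=pr-\rk A[T],
\end{equation}
and likewise for $B$. If $r\le p$, we may pad $T$ with zero rows, so the assumption gives $\dim U_A(R)=\dim U_B(R)$. By Proposition \ref{p:row}(b) this equality holds for every $R$. Now (a) follows from \eqref{e:U}.

(b) Consider instead
$$V_A=\{(A_1X\ \cdots\ A_mX)\colon X\in\Mat_q\}\subseteq\Mat_{p,mq}.$$
Every subspace $R\subseteq\kk^{mq}$ has the form $\{(z_1\ \cdots\ z_m)\colon\sum_iz_iT_i^\tra=0\}$ for some $r$ and some $T\in\Mat_{r,q}^m$. Then $V_A(R)$ is the kernel of $Z\mapsto\sum_iZ_iT_i^\tra$ on $V_A$. This map has the same image as $X\mapsto\sum_iA_iXT_i^\tra$, so
$$\dim V_A(R)=\dim V_A-\rk A[T],$$
and likewise for $B$. Taking $R=0$ and using (a) gives $\dim V_A=\dim V_B$. Using (a) again gives $\dim V_A(R)=\dim V_B(R)$ for all $R$. By Proposition \ref{p:row}(a), the matrix $(A_1\ \cdots\ A_m)\in V_A$ has the same row space as $(B_1Q\ \cdots\ B_mQ)$ for some $Q\in\Mat_q$. Two matrices of the same size with the same row space differ by an invertible left factor.
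\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}
Only (ii)$\Rightarrow$(i) needs an argument. Apply Proposition \ref{p:core} with $p=q=n$ to the tuples $(I,A_1,\dots,A_m)$ and $(I,B_1,\dots,B_m)$. We obtain $P$ and $Q$ with $I=PQ$ and $A_i=PB_iQ$ for all $i$.
\end{proof}

For algebras over a field, the bound $n^3$ of \cite{FNS} improves accordingly.

\begin{corollary}
Let $M$ and $N$ be $n$-dimensional modules over a $\kk$-algebra $\Lambda$. Then $M\cong N$ if and only if $\dim\varphi M^n=\dim\varphi N^n$ for all $n\times n$ matrices $\varphi$ over $\Lambda$.
\end{corollary}

\begin{proof}
Choose finitely many elements of $\Lambda$ that span its image in $\End_\kk M\times\End_\kk N$. Apply Theorem \ref{t:main} to the two tuples by which they act.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

Appending zero matrices to the tuples shows that $d_\kk(n,m)$ is nondecreasing in $m$. So we may take $m=1$ in (a), and $m=2$ in (b) and (c).

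\begin{proof}[Proof of (a)]
Let $A$ be the companion matrix of a monic irreducible polynomial $f$ of degree $n$, and let $K=\kk(\theta)$ with $f(\theta)=0$. For a pencil $L$ of size $d<n$, the matrix $L(A)$ represents $T_0+\theta T_1$ acting on $K^d$. The minors of $T_0+tT_1$ have degree less than $n$, so the nonzero ones do not vanish at $\theta$. Hence $\rk L(A)=n\cdot\rk_{\kk(t)}(T_0+tT_1)$, which is independent of $f$. Distinct $f$ give matrices that are not similar.
\end{proof}

\begin{proof}[Proof of (b)]
We take $B=(A_1^\tra,A_2^\tra)$. Then $\rk L(B)=\rk L^\tra(A)$, where $L^\tra$ has coefficients $T_i^\tra$. Let $E_{ij}$ denote the matrix units.

For $n=2$ let $A=(E_{11},E_{12})$. Then $A_1A_2\ne0=B_1B_2$, so $A$ and $B$ are not similar. Pencils of size $1$ satisfy $L=L^\tra$ and do not separate them.

For $n=3$ let $A=(E_{12}+E_{23},\,E_{21}-E_{32})$, which spans a well-known space of nilpotent matrices (see \cite{MOR}). The word $x_1^2x_2^2x_1x_2$ has trace $-1$ at $A$ and $1$ at $B$, so the tuples are not similar. For $(s,t)\neq0$ the matrix $sA_1+tA_2$ is nilpotent of rank $2$. Its left and right kernels are spanned by $(t,0,s)$ and $(s,0,-t)^\tra$.

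Let $L$ have size $2$. Its three coefficients satisfy $\tr(ST_i)=0$ for some nonzero $S\in\Mat_2$. After multiplying $L$ on both sides by invertible constant matrices, we may assume $S=E_{12}-E_{21}$ or $S=E_{12}$. In the first case $L=L^\tra$. In the second case $L$ is upper triangular, and we must compare the ranks at $A$ of
$$\begin{pmatrix}\ell_1&\ell_2\\0&\ell_3\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\ell_3&\ell_2\\0&\ell_1\end{pmatrix}$$
for affine linear forms $\ell_i$. If $\ell_1$ or $\ell_3$ has a nonzero constant term, then its value at $A$ is invertible, and both ranks equal $\rk\ell_1(A)+\rk\ell_3(A)$. Otherwise there are three cases.
\begin{itemize}
\item If $\ell_1,\ell_3$ are linearly independent, row and column operations replace $\ell_2$ by its constant term $\gamma$. Both ranks are $4$ if $\gamma=0$. Both are $5$ if $\gamma\ne0$, because $(t,0,s)(s',0,-t')^\tra=ts'-st'\neq0$ for independent $(s,t)$ and $(s',t')$.
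\item If $\ell_1,\ell_3$ are nonzero and proportional, the two pencils differ by scaling a row and a column.
\item If one of them vanishes, say $\ell_3=0$, we are comparing the block row and the block column formed by $\ell_1(A)$ and $\ell_2(A)$. Their ranks agree if $\ell_1,\ell_2$ are dependent. Otherwise both ranks are $3$, by the description of the kernels.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of (c)]
The field $\mathbb F_2$ is covered by (a) and (b), so assume $|\kk|\ge3$. Let $J$ be the nilpotent Jordan block of size $n$. The tuples $A^{(c)}=(J,cJ^{n-1})$, for $c\in\kk\setminus\{0\}$, are pairwise non-similar, since $A^{(c)}$ satisfies $x_2=cx_1^{n-1}$. We show that $\rk L(A^{(c)})$ is independent of $c$ if $L$ has size $d\le n-2$.

The matrix $L(A^{(c)})$ represents $T_0+tT_1+ct^{n-1}T_2$ acting on $(\kk[t]/(t^n))^d$. Over the local ring $\mathcal O=\kk[t]_{(t)}$, bring $T_0+tT_1$ to Smith form $D\oplus0$ with $D=\diag(t^{e_1},\dots,t^{e_r})$. Its $r\times r$ minors have degree at most $r$, so $\sum_je_j\le r\le n-2$. The same transformations bring $T_0+tT_1+ct^{n-1}T_2$ to the form
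$$\begin{pmatrix}D_c&ct^{n-1}W_{12}\\ct^{n-1}W_{21}&ct^{n-1}W_{22}\end{pmatrix},\qquad D_c=D\,(I+ct^{n-1}D^{-1}W_{11}),$$
where the matrices $W_{ij}$ over $\mathcal O$ do not depend on $c$. The entries of $t^{n-1}D^{-1}$ lie in $t\mathcal O$. Hence $D_c$ is $D$ times an invertible matrix over $\mathcal O$, and the entries of $t^{n-1}D_c^{-1}$ also lie in $t\mathcal O$. So the off-diagonal blocks can be eliminated over $\mathcal O$, and the Schur complement is congruent to $ct^{n-1}W_{22}$ modulo $t^n$. Therefore
\[\rk L(A^{(c)})=\sum_j(n-e_j)+\rk W_{22}(0).\qedhere\]
\end{proof}

\section{Other group actions}\label{sec4}

\subsection{Orthogonal, symplectic and unitary similarity}

Let $\Gamma\subseteq\GL_n$ be a subgroup and $*$ an involution on $\Mat_n$, of one of the following types:
\begin{itemize}
\item the orthogonal group and the transpose, over a real closed field or an algebraically closed field of characteristic $0$;
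\item the symplectic group and the symplectic involution, over an algebraically closed field of characteristic $0$;
\item the unitary group and the conjugate transpose, over the algebraic closure of a real closed field.
\end{itemize}
By \cite[Proposition 4.1]{DKMV}, tuples $A$ and $B$ are conjugate under $\Gamma$ exactly when the $2m$-tuples $(A,A^*)$ and $(B,B^*)$ are similar. Theorem \ref{t:main} therefore lowers the size $2mn$ in \cite[Corollary 4.2]{DKMV} to $n$.

\begin{corollary}
Tuples $A,B\in\Mat_n^m$ are conjugate under $\Gamma$ if and only if $\rk L(A,A^*)=\rk L(B,B^*)$ for all pencils $L$ of size $n$ in $2m$ variables.
\end{corollary}

\subsection{The left-right action}

In \cite[Theorem 5.2]{DKMV} the test matrices for this action have size $(mq-1)\times q$ or $p\times(mp-1)$. They can be taken of the same size as the matrices being tested.

\begin{theorem}
Tuples $A,B\in\Mat_{p,q}^m$ lie in the same $\GL_p\times\GL_q$-orbit if and only if $\rk A[T]=\rk B[T]$ for all $T\in\Mat_{p,q}^m$.
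\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency take $P$ and $Q$ from Proposition \ref{p:core}(b), and put $K_A=\bigcap_i\ker A_i$ and $K_B=\bigcap_i\ker B_i$. Then $K_A$ is the preimage of $K_B$ under $Q$, so $Q$ induces an injection $\kk^q/K_A\to\kk^q/K_B$. By symmetry $\dim K_A=\dim K_B$, so this injection is bijective. Let $Q'$ agree with $Q$ on a complement of $K_A$ and map $K_A$ isomorphically onto $K_B$. Then $Q'\in\GL_q$ and $A_i=PB_iQ'$ for all $i$.
\end{proof}

\section{Rank inequalities and stable orbit closure}\label{sec5}

In this section $\kk$ is algebraically closed. Fix $c\in\kk$ with $64c^3+27\ne0$. Then
$$E\colon\quad y^2z+yz^2=x^3+cxz^2$$
is a smooth plane cubic, which we view as an elliptic curve with origin $O=[0:1:0]$. Consider the matrices of linear forms
$$G=\begin{pmatrix}y&x&0\\cz&y+z&x\\-x&0&z\end{pmatrix},\qquad
H=\begin{pmatrix}x&0&0\\z&0&0\\0&x&z\end{pmatrix}.$$
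Note that $\det G=y^2z+yz^2-x^3-cxz^2$ defines $E$. Write $G=xG_1+yG_2+zG_3$ and $H=xH_1+yH_2+zH_3$, and define $A,B\in\Mat_6^3$ by
\begin{equation}\label{e:AB}
A_i=\begin{pmatrix}0&H_i\\0&0\end{pmatrix},\qquad B_i=\begin{pmatrix}0&G_i\\0&0\end{pmatrix}.
\end{equation}

\subsection{The rank inequalities}

As in Carlson's example \cite{Rie}, the inequalities come from a one-parameter family of invariant subspaces. Here the family is parametrized by $E$ instead of a projective line. For a triple $T$, the matrices $G[T]$ and $H[T]$ are obtained by substituting $T_1,T_2,T_3$ for $x,y,z$.

\begin{lemma}\label{l:ineq}
We have $\rk H[T]\le\rk G[T]$ for all $T\in\Mat_{r,s}^3$. Consequently $\rk L(A)\le\rk L(B)$ for every pencil $L$.
\end{lemma}

\begin{proof}
For $p\in E$ let $\ell,\ell'$ be a basis of the linear forms vanishing at $p$, and put
$$\alpha(p)=\rk\begin{pmatrix}\ell(T)\\\ell'(T)\end{pmatrix},\qquad \beta(p)=\rk\begin{pmatrix}\ell(T)&\ell'(T)\end{pmatrix}.$$
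These numbers do not depend on the basis, and $\rk H[T]=\alpha(O)+\beta(O)$. The functions $\alpha$ and $\beta$ are lower semicontinuous on the irreducible curve $E$. So each attains its maximum at all but finitely many points.

We use two properties of $G$. First, $G(p)$ has rank exactly $2$ for $p\in E$. Otherwise its adjugate would vanish, and $p$ would be a singular point of $E$. Second, for nonzero constant vectors $u$ and $v$, the entries of $uG$ span a space of dimension at least $2$, and so do the entries of $Gv$. Otherwise $\det G$ would have a linear factor.

Let $p\in E$ and let $v$ span $\ker G(p)$. The three entries of $Gv$ vanish at $p$, so they span the space of linear forms vanishing at $p$. Hence $uGv=0$ identically for a nonzero row vector $u$, unique up to scaling. The entries of $uG$ then span a space of dimension exactly $2$. They have a unique common zero $\sigma(p)$, which lies on $E$.

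The map $\sigma\colon E\to E$ is injective. Indeed, up to scaling, $u$ is recovered as the left kernel of $G(\sigma(p))$, and $v$ as the linear relation among the entries of $uG$. Finally $p$ is the common zero of the entries of $Gv$.

Completing $u$ and $v$ to bases, we see that $G$ is equivalent to
$$\begin{pmatrix}\ell_1&*&*\\\ell_2&*&*\\0&\ell_3&\ell_4\end{pmatrix},$$
where $\ell_1,\ell_2$ define $p$ and $\ell_3,\ell_4$ define $\sigma(p)$. Thus $\rk G[T]\ge\alpha(p)+\beta(\sigma(p))$. Since $\sigma$ is injective and $E$ is infinite, we can choose $p$ so that $\alpha(p)$ and $\beta(\sigma(p))$ are both maximal. Then $\rk G[T]\ge\alpha(O)+\beta(O)=\rk H[T]$.

For the last assertion we may assume $T_0=I_e\oplus0$. For $i=1,2,3$ let $T_i'$ be obtained from $T_i$ by deleting the first $e$ rows and columns. Row and column operations give $\rk L(A)=6e+\rk H[T']$ and $\rk L(B)=6e+\rk G[T']$.
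\end{proof}

\subsection{An obstruction to stable inclusion}

A tuple $C\in\Mat_\ell^m$ makes $\kk^\ell$ into a module $M_C$ over the free algebra $\kk\langle x_1,\dots,x_m\rangle$. We use the following result of Zwara.

\begin{theorem}[\cite{Zwa00}]\label{t:zwara}
Let $M$ and $N$ be finite-dimensional modules over a finite-dimensional $\kk$-algebra. If $N$ lies in the orbit closure of $M$, then there is an exact sequence $0\to N\to M\oplus Z\to Z\to0$ with $Z$ finite-dimensional.
\end{theorem}

The theorem applies to matrix tuples, because every point in the orbit closure of a tuple is a module over the finite-dimensional algebra generated by that tuple.

Let $\mathcal R$ be the coordinate ring of a smooth irreducible affine curve, and let $f\in\mathcal R\otimes\kk\langle x_1,\dots,x_m\rangle$. For a finite-dimensional module $M$ over the free algebra put
$$\Phi_f(M)=\coker\big(f\colon\mathcal R\otimes M\to\mathcal R\otimes M\big).$$
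This is an additive functor to finitely generated $\mathcal R$-modules. It is right exact by the snake lemma. We abbreviate $\Phi_f(M_C)$ to $\Phi_f(C)$.

\begin{proposition}\label{p:pic}
Let $X,Y\in\Mat_n^m$ be such that $\Phi_f(X)$ and $\Phi_f(Y)$ are projective of equal rank. If $X\oplus C$ lies in the orbit closure of $Y\oplus C$ for some tuple $C$, then $\Phi_f(X)\cong\Phi_f(Y)$.
\end{proposition}

\begin{proof}
Theorem \ref{t:zwara} and right exactness give an exact sequence
$$\Phi_f(X)\oplus\Phi_f(C)\xrightarrow{\ \iota\ }\Phi_f(Y)\oplus\Phi_f(C)\oplus\Phi_f(Z)\longrightarrow\Phi_f(Z)\longrightarrow0.$$
We show that $\iota$ is injective by a length count of the kind used in \cite{Miy}. Tensor the sequence with $\mathcal R/\mathfrak a$, where $\mathfrak a$ is a nonzero ideal. The result is a right exact sequence of finite-dimensional spaces. By the hypothesis on $\Phi_f(X)$ and $\Phi_f(Y)$, the dimension of its middle term is the sum of the other two dimensions. So $\iota$ is injective modulo $\mathfrak a$, and
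$$\ker\iota\subseteq\mathfrak a\big(\Phi_f(X)\oplus\Phi_f(C)\big)\quad\text{for all }\mathfrak a\ne0.$$
A finitely generated module over the Dedekind domain $\mathcal R$ is the direct sum of a projective module and a module of finite length. Hence the intersection of these submodules is zero, and $\iota$ is injective.

It follows that $\Phi_f(X)$ and $\Phi_f(Y)$ have the same class in the Grothendieck group of finitely generated $\mathcal R$-modules. Over a Dedekind domain this class determines the rank and the Steinitz class of a projective module, and these determine it up to isomorphism \cite[Chapter VII, \S4]{Bou}.
\end{proof}

\subsection{Proof of Theorem \ref{t:stable}}

\begin{proof}
First let $m=3$, and take $A$ and $B$ from \eqref{e:AB}. Part (a) is Lemma \ref{l:ineq}. For (b), let
$$\mathcal R=\kk[\xi,\eta]/(\eta^2+\eta-\xi^3-c\xi)$$
be the coordinate ring of $E\setminus\{O\}$, and let $f=\xi x_1+\eta x_2+x_3$. Then
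$$\Phi_f(A)=\coker H(\xi,\eta,1)\oplus\mathcal R^3\cong\mathcal R^4,\qquad \Phi_f(B)=\coker G(\xi,\eta,1)\oplus\mathcal R^3.$$
Pivoting on the lower right entry of $G(\xi,\eta,1)$ gives
$$\coker G(\xi,\eta,1)\cong\coker\begin{pmatrix}\eta&\xi\\\xi^2+c&\eta+1\end{pmatrix}.$$
This $2\times2$ matrix has rank one at every point of $E\setminus\{O\}$, so its cokernel is projective of rank one. The map $(g,h)\mapsto(\eta+1)g-\xi h$ annihilates both columns. It thus induces a surjection from the cokernel onto the maximal ideal $\mathfrak m=(\xi,\eta+1)$ of the point $P=(0,-1)$. A surjection between projective modules of rank one is an isomorphism. Hence $\Phi_f(B)\cong\mathfrak m\oplus\mathcal R^3$.

Suppose that $A^{\oplus k}\oplus C$ lies in the orbit closure of $B^{\oplus k}\oplus C$. Proposition \ref{p:pic} gives $\mathfrak m^{\oplus k}\oplus\mathcal R^{3k}\cong\mathcal R^{4k}$, so the ideal $\mathfrak m^k$ is principal. Then the divisor $k(P)-k(O)$ on $E$ is principal, which means that $kP=O$ in the group $E$. Since $P\ne O$, this is impossible for $k=1$, and (b) follows. In characteristic $0$ choose $c=-1$. The point $-P=(0,0)$ on $y^2+y=x^3-x$ has infinite order \cite[Example IV.4.23.8]{Har}, so no $k\ge1$ is possible.

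For $m>3$, append zero matrices to $A$ and $B$ and use the same $f$.

For $m=2$, choose distinct $\lambda_1,\lambda_2,\lambda_3\in\kk$. To $X\in\Mat_6^3$ assign the pair
$$\widetilde X=\left(\begin{pmatrix}\lambda_1I&0&0\\0&\lambda_2I&0\\0&0&\lambda_3I\end{pmatrix},\ \begin{pmatrix}X_1&I&I\\I&X_2&I\\I&I&X_3\end{pmatrix}\right)\in\Mat_{18}^2.$$
For each pencil $L$ in two variables there is a pencil $L'$ in three variables such that, for all $X$, the matrices $L(\widetilde X)$ and $L'(X)$ agree up to reordering rows and columns. So $\widetilde A$ and $\widetilde B$ satisfy (a).

Let $\pi_i\in\kk[x_1]$ satisfy $\pi_i(\lambda_j)=\delta_{ij}$. Put $g_1=\pi_1x_2\pi_1$, and $g_i=\pi_1x_2\pi_ix_2\pi_ix_2\pi_1$ for $i=2,3$. Then $g_i(\widetilde X)=X_i\oplus0_{12}$. For $\widetilde f=\xi g_1+\eta g_2+g_3$ we therefore have $\Phi_{\widetilde f}(\widetilde X)=\Phi_f(X)\oplus\mathcal R^{12}$, and the argument above applies to $\widetilde A$ and $\widetilde B$.
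\end{proof}

Finally we restate the example in the language of modules.

\begin{corollary}
Over the four-dimensional algebra $\Lambda=\kk[x_1,x_2,x_3]/(x_1,x_2,x_3)^2$, the hom order does not imply virtual degeneration. More precisely, there are six-dimensional $\Lambda$-modules $M$ and $N$ with $\dim\Hom(X,M)\le\dim\Hom(X,N)$ for all finite-dimensional $X$, such that $M\oplus Y$ does not degenerate to $N\oplus Y$ for any finite-dimensional $Y$.
\end{corollary}

\begin{proof}
Take $M=M_B$ and $N=M_A$ with $A$ and $B$ as in \eqref{e:AB}. For $C\in\Mat_\ell^3$, the space $\Hom(M_C,M_A)$ is the kernel of $W\mapsto(A_iW-WC_i)_i$. This map is the value at $A$ of a $3\ell\times\ell$ pencil depending only on $C$ \cite[Lemma 3.3]{DKMV}, and the same holds for $B$. After padding the pencil with zero columns, both assertions follow from Theorem \ref{t:stable} and its proof.
\end{proof}

\end{document}
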